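\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Div}{div}

\title{Stationary splash singularities of finite energy for the\\ two-fluid Euler equations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
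We show that in every dimension $n\geq2$, for any densities and any positive surface tension, the irrotational two-fluid Euler equations without gravity have a stationary solution of finite energy with a splash singularity. The interface is a real analytic immersed sphere whose only self-intersection is the point where its poles touch. In the plane we can also allow for gravity, which is then balanced by a circulation. The solution is reached by global continuation from the round sphere, as predicted numerically by Miksis, Vanden-Broeck and Keller. The key is an inequality for the momentum flux of the exterior flow, which controls the shape of the interface along the whole branch.
\end{abstract}

\section{Introduction}

Consider two incompressible irrotational fluids in $\R^n$, $n\geq 2$, with constant densities $\rho_1\geq0$ and $\rho_2>0$. They fill regions $\Om_1,\Om_2$ with common boundary $\Ga$. In a stationary state the velocities $v^j$ and pressures $p^j$ satisfy
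\begin{subequations}\label{euler}
\begin{align}
\rho_j(v^j\cdot\nabla)v^j=-\nabla p^j-g\rho_je_n\quad&\text{in }\Om_j,\\
\Div v^j=0,\quad \operatorname{curl}v^j=0\quad&\text{in }\Om_j,\\
v^j\cdot\nu=0,\quad p^1-p^2=\sigma H\quad&\text{on }\Ga,\\
v^2\to e_1\quad&\text{far from }\Ga .
\end{align}
\end{subequations}
Here $g$ is the gravity constant, $\sigma>0$ is the surface tension, $\nu$ is the unit normal pointing into $\Om_2$ and $H=\Div_\Ga\nu$. One speaks of a \emph{splash singularity} when $\Ga$ is a $C^2$ immersed hypersurface that touches itself at a point.

For a single fluid, splash singularities form in finite time. This was proved by Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano in the plane~\cite{CCFGG} and by Coutand and Shkoller in three dimensions~\cite{CS14}. A second fluid prevents their formation in the plane as long as the solution stays smooth enough~\cite{FIL,CS16}.

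Nevertheless, C\'ordoba, Enciso and Grubic~\cite{CEG21}, building on \cite{AAW,CEG16}, found \emph{stationary} splash singularities with two fluids. Their theorem holds for $n=2$ and small $\rho_1$ and $g$. The interface is a periodic $C^{2,\alpha}$ curve that touches itself once in each period, and the vorticity density is $C^\alpha$. These solutions are perturbations of Crapper's explicit waves~\cite{Crapper}. Touching waves with constant vorticity~\cite{HW,CH} and the explicit bubbles deformed by circulation in~\cite{WC} are also planar and of infinite energy.

Our aim is to construct stationary splash singularities that are localized in space, in any dimension. We take $\Om_1$ bounded and $\Ga$ an immersed sphere, with velocities continuous up to $\Ga$ from each side. We say that the solution has \emph{finite energy} if $v^2-e_1\in L^2(\Om_2)$. After a Galilean transformation, it describes a bubble or drop travelling through a fluid at rest at infinity.

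\begin{theorem}\label{T.main}
Let $n\geq2$, $\rho_1\geq0$, $\rho_2>0$ and $\sigma>0$ be arbitrary. Equations~\eqref{euler} have a solution of finite energy whose interface is an immersed sphere with a splash singularity if and only if $(\rho_2-\rho_1)g=0$.

In this case the solution can be chosen axisymmetric, with real analytic interface and vorticity density. The interface touches itself at exactly one point, where all its principal curvatures are nonzero.
\end{theorem}

The condition on $g$ comes from d'Alembert's paradox: a flow of finite energy exerts no net force that could offset buoyancy. In the plane, a circulation supplies this force.

\begin{theorem}\label{T.grav}
Let $n=2$. There is an absolute constant $\ep_0>0$ with the following property. For all $\rho_1\geq0$, $\rho_2>0$, $\sigma>0$ and $g\in\R$ such that
\[
|(\rho_2-\rho_1)g|\,\sigma\leq\ep_0\,\rho_2^2,
\]
equations~\eqref{euler} have a solution whose interface is a closed analytic curve that touches itself at exactly one point. The vorticity density is analytic.
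\end{theorem}

Thus any densities and any gravity are allowed in the plane if $\sigma$ is small. We stress that $v^1\equiv0$ in the stationary frame, both here and in~\cite{CEG21} (Remark~\ref{R.rest}). Once this is observed, the arbitrary density ratio and the analyticity come at little cost. The substance of Theorem~\ref{T.main} is the existence of a compact interface with a single contact point, in particular in $\R^3$, where neither conformal maps nor an explicit splash solution are available.

The solutions of Theorem~\ref{T.main} were predicted numerically by Vanden-Broeck and Keller for $n=2$~\cite{VK} and by Miksis, Vanden-Broeck and Keller for $n=3$~\cite{MVK}. They observed that the bubble flattens along the branch issuing from the sphere, until its poles are pushed in and meet. In the plane, one member of this family is explicit~\cite{McLeod}, and the others were studied through series and complex analysis in \cite{Shankar,Tanveer}. In $\R^3$, nearly spherical solutions were constructed by Meyer, Niebel and Seis~\cite{MNS}; see also~\cite{GNS}. To our knowledge it had not been proved that the branch reaches contact. We prove this in Theorem~\ref{T.branch}. We do not prove uniqueness, and we do not know if the smallness condition in Theorem~\ref{T.grav} can be dropped.

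The difficulty is that a global branch could develop necks, folds or rings of contact. We exclude them by propagating a geometric property: the curvature of the tangent sphere centered on the axis increases from the pole to the equator. By the capillary equation, this curvature is an affine function of the average of $|v^2|^2$ over a polar cap. Our main estimate, Proposition~\ref{P.key}, says that for any body with this property the average grows at least as fast as it does for a sphere. The proof combines comparison with tangent flows, a classical device for free streamlines~\cite{Gilbarg}, with conservation of momentum. A momentum flux was used with the maximum principle, for water waves, in~\cite{KLW}.

In Section~\ref{S.setting} we reduce the problem to an equation for one function of one variable. Section~\ref{S.est} contains the estimates on the flow, and Section~\ref{S.comp} the a priori bounds. Theorems \ref{T.main} and~\ref{T.grav} are proved in Sections \ref{S.proof} and~\ref{S.grav}. The Appendix collects the facts we need on degree and analyticity.

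\section{Setting of the problem}\label{S.setting}

Every loop in $\Om_1$ can be shrunk to an interior point or to the contact point. Hence the bounded field $v^1$ is the gradient of a harmonic function with zero normal derivative, and so $v^1\equiv0$. By Bernoulli's law,
\[
p^1=C_1-\rho_1gz_n,\qquad p^2=C_2-\tfrac12\rho_2|v^2|^2-\rho_2gz_n .
\]
Let $q:=|v^2|$ on $\Ga$. If lengths are measured in a unit $\ell>0$, the pressure condition becomes
\begin{equation}\label{bern}
H=c+bz_n+\la q^2\quad\text{on }\Ga,\qquad \la=\frac{\rho_2\ell}{2\sigma},\quad b=\frac{(\rho_2-\rho_1)g\ell^2}{\sigma},
\end{equation}
with a free constant $c$. Since $\ell$ is also free, a solution of the first equation in~\eqref{bern} with $\la>0$ yields a solution of~\eqref{euler} whenever
\begin{equation}\label{ratio}
b/\la^2=4(\rho_2-\rho_1)g\sigma/\rho_2^2 .
\end{equation}

\begin{remark}\label{R.rest}
In \cite{CEG21} the field $v^1$ is periodic and tends to zero at infinity. Its stream function is constant on $\Ga$, so $v^1\equiv0$ by the maximum principle. Those solutions therefore satisfy~\eqref{bern} too, and they are analytic by Lemma~\ref{L.an}.
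\end{remark}

We construct solutions with $b=0$ first. Write $z=(x,y)\in\R\times\R^{n-1}$ and $r=|y|$. Given $k\in C^1([0,1])$, set
\[
\mu(r):=rk(r),\qquad X(r):=\int_r^1\frac{\mu(s)\,ds}{\sqrt{1-\mu(s)^2}} .
\]
We call $k$ \emph{admissible} if
\[
k'\geq0,\qquad k(1)=1,\qquad \mu>-1,\qquad X(0)\geq0 .
\]
Then $\mu\leq r$, so $X\leq\sqrt{1-r^2}$. The function $\mu$ changes sign at most once, from negative to positive, and it does so if $X(0)=0$. Consequently
\begin{equation}\label{pos}
X>0\ \text{ on }(0,1),\qquad\text{and}\qquad k(0)<0\ \text{ if }X(0)=0 .
\end{equation}
Let $\Ga:=\{|x|=X(r),\ r\leq1\}$. On its half $x\geq0$, the normal has components $(\sqrt{1-\mu^2},\mu)$ in the meridian plane $(x,r)$. The principal curvatures are $\mu'$, along the meridian, and $k$, with multiplicity $n-2$. Thus $\Ga$ is a $C^2$ immersed sphere and
\begin{equation}\label{H}
H=\mu'+(n-2)k=r^{2-n}(r^{n-1}k)' .
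\end{equation}
By~\eqref{pos}, $\Ga$ is embedded if $X(0)>0$. If $X(0)=0$ it touches itself only at the origin, where all principal curvatures equal $k(0)<0$.

To describe the flow we use Weinstein's device of adding two dimensions~\cite{Weinstein}. Regard $(x,r)$ as cylindrical coordinates in $\R^{n+2}$, and consider there
\[
K:=\{|x|\leq X(r),\ r\leq1\},\qquad \Om:=\{x>0\}\setminus K .
\]
Let $1-w$ be the capacitary potential of $K$. Thus $w$ is even in $x$, vanishes on $K$, and
\begin{equation}\label{w}
w_{xx}+w_{rr}+\frac nrw_r=0,\qquad \max\{0,1-|z|^{-n}\}\leq w<1\qquad\text{outside }K .
\end{equation}
The function $\psi:=r^{n-1}w/(n-1)$ satisfies $\Div(r^{2-n}\nabla\psi)=0$ in the meridian plane. So the field $v^2$ in $\R^n$ with axial and radial components
\[
r^{2-n}(\psi_r,-\psi_x)=\Big(w+\frac{rw_r}{n-1},\,-\frac{rw_x}{n-1}\Big)
\]
is incompressible, irrotational and tangent to $\Ga$. It equals $e_1+O(|z|^{-n})$, so it has finite energy. We define
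\[
e(r):=|\nabla w(X(r),r)|^2,\qquad E(r):=\frac{n-1}{r^{n-1}}\int_0^rq(s)^2s^{n-2}\,ds .
\]
Then
\begin{equation}\label{Eprime}
q^2=\frac{r^2e}{(n-1)^2},\qquad rE'=(n-1)(q^2-E).
\end{equation}
By~\eqref{H}, it suffices to solve the following problem with $X(0)=0$ and $\la>0$.

\begin{problem}\label{Prob}
Find an admissible $k$ and constants $c\in\R$, $\la\geq0$ such that
\[
(n-1)k=c+\la E\quad\text{on }[0,1].
\]
\end{problem}

\section{Estimates on the exterior flow}\label{S.est}

In this section $k$ is any admissible function, not necessarily a solution.

\subsection{Regularity up to the interface}

\begin{lemma}\label{L.basic}
Suppose that $\mu\geq-1+\delta$ and $|k|,|\mu'|\leq M$. Then the norms of $w$ in $C^{1,1/2}(\overline\Om)$ and of $e$ in $C^{1/4}([0,1])$ are bounded in terms of $n,\delta,M$. Moreover $e>0$, and $w_x\geq0$ in $\Om$. The map $k\mapsto e$ is continuous from $C^1$ to $C^0$.
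\end{lemma}

\begin{proof}
We have $\mu\geq\frac12$ for $r\geq1-\frac1{2M}$. So in a ball of fixed radius about any point of the equator, $\pa K$ is a single graph with bounded $C^2$ norm. Away from the equator the same holds for $\pa\Om$, however thin $K$ is. The standard boundary estimates give the bound for $w$. The bound for $e$ follows because arc length is a $C^{1/2}$ function of $r$. Hopf's lemma gives $e>0$.

The harmonic function $w_x$ is nonnegative on $\pa\Om$ and vanishes at infinity, so $w_x\geq0$. Finally, let $k_j\to k$ in $C^1$. Any limit of the uniformly Lipschitz functions $w_j$ solves the Dirichlet problem that defines $w$. The uniform $C^{1,1/2}$ bounds then give $e_j\to e$ uniformly.
\end{proof}

\subsection{Comparison flows}

Fix $r_0\in(0,1)$ and let $P:=(X(r_0),r_0)$ and $k_0:=k(r_0)$. The graph of
\[
Y(r):=X(r_0)+\int_r^{r_0}\frac{k_0s\,ds}{\sqrt{1-k_0^2s^2}}
\]
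is tangent to $\pa K$ at $P$. It is a hyperplane if $k_0=0$. Otherwise it is a hemisphere of radius $R=1/|k_0|>r_0$, with center $z_0=(x_0,0)$ on the axis. Since $k$ is nondecreasing,
\begin{equation}\label{XY}
Y\geq X\quad\text{wherever both are defined.}
\end{equation}
Let $\Sigma:=\{x=Y(r),\ r\leq r_0\}$. We identify axisymmetric sets with their meridian sections.

\begin{lemma}\label{L.model}
There are an axisymmetric domain $D\subset\Om$, with simply connected meridian section and $\Sigma\subset\pa D$, and an axisymmetric positive harmonic function $h$ in $D$, smooth up to $\Sigma$ and vanishing there, such that:
\begin{enumerate}
\item[(i)] $h_x\geq0$ in $D$;
\item[(ii)] $|\nabla h|\leq|\nabla h(P)|$ on $\Sigma$;
\item[(iii)] for each $t>t_0:=|\nabla w(P)|/|\nabla h(P)|$ there is a simple polygonal arc $\gamma$ from $P$ to the axis such that $\gamma\setminus\{P\}\subset D\cap\{th>w\}$.
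\end{enumerate}
\end{lemma}

\begin{proof}
In each of the cases below, $D\subset\Om$ by~\eqref{XY}. For $t>t_0$, the set $D\cap\{th>w\}$ contains a short open normal segment issuing from $P$. Let $V$ be the component containing this segment. To prove (iii) it suffices to show that $V$ meets the axis.

\emph{Case $k_0>0$.} Here $R\geq1$, so $x_0=X(r_0)-\sqrt{R^2-r_0^2}\leq0$. Take
\[
D:=\{x>0,\ |z-z_0|>R\},\qquad h:=1-R^n|z-z_0|^{-n}.
\]
Properties (i) and (ii) are clear. On the flat part of $\pa D$ we have $w_x=0\leq h_x$, so the even reflection of $th-w$ is subharmonic across it for every $t>0$. On the spherical part $th-w\leq0$. The maximum principle with $t=1$ gives $h\leq w$, and hence $t_0\geq1$. It also shows that $V$ is unbounded. Since $t>1$, we have $th>w$ outside a large ball, so $V$ meets the axis.

\emph{Case $k_0=0$.} Take $D:=\{x>X(r_0)\}$ and $h:=x-X(r_0)$. Again (i) and (ii) are clear and $V$ is unbounded. As $w_x\to0$ at infinity, $V$ contains a ray in the direction $e_1$. Hence it contains the half-space $\{th>1\}$.

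\emph{Case $k_0<0$.} For $L>x_0+R$ take the capped cylinder
\[
D:=\{r<R,\ Y(r)<x<L\},
\]
and let $h$ be the harmonic measure of its lid $\{x=L\}$. Comparing $h$ with its translates in $x$ gives (i).

The ball $B=B_R(z_0)$ lies in $D$, and $h$ vanishes on the open hemisphere $S:=\pa B\cap\{x<x_0\}$. By Poisson's formula,
\[
|\nabla h(z)|=C_{n,R}\int_{\pa B\setminus S}\frac{h(\zeta)}{|z-\zeta|^{n+2}}\,dS(\zeta),\qquad z\in S .
\]
The kernel is a multiple of $(1-\tau)^{-p}$, where $\tau$ is the cosine of the angle between $z-z_0$ and $\zeta-z_0$, and $p=\frac n2+1\geq2$. On the unit sphere of $\R^{n+2}$,
\[
\Delta(1-\tau)^{-p}=p\,(1-\tau)^{-p-1}\big(p+1-(p-2)\tau\big)>0 .
\]
Hence $|\nabla h|$ is subharmonic on $S$. It is constant on the edge of the cap $\Sigma$, so (ii) follows.

As $L\to\infty$ we have $|\nabla h(P)|\to0$. Fix $L$ so large that $t_0\geq1$. The bounded harmonic function $th-w$ is nonpositive on $\pa D$ outside the closed lid, and the edge of the lid is a polar set. By the maximum principle, $V$ accumulates at a point of the open lid. Since $t>1$, we have $th>w$ in a connected one-sided neighborhood of the open lid. So $V$ meets the axis.
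\end{proof}

\subsection{The momentum flux inequality}

\begin{proposition}\label{P.key}
For every admissible $k$,
\begin{equation}\label{key}
E\leq\frac{n-1}{n+1}\,q^2,\qquad\text{or equivalently}\qquad rE'\geq2E,\qquad\text{on }[0,1].
\end{equation}
If in addition $k\geq-3$, then $E(r)\geq c_nr^2$, where $c_n>0$ depends only on $n$.
\end{proposition}

Equality holds in~\eqref{key} for the round sphere.

\begin{proof}
We work in the meridian half-plane. If $\Div(r^{2-n}\nabla\phi)=0$, the field
\[
J[\phi]:=r^{2-n}\big(2\phi_x\nabla\phi-|\nabla\phi|^2e_1\big)
\]
is divergence free. Fix $r_0\in(0,1)$ and $t>t_0$, and let $\tilde\psi:=t\,r^{n-1}h/(n-1)$, with $h$ as in Lemma~\ref{L.model}. The fields $J[\psi]$ and $J[\tilde\psi]$ are continuous up to the axis and tangent to it. Expanding the products gives
\begin{equation}\label{mono}
\big(J[\psi]-J[\tilde\psi]\big)\cdot\nabla(\psi-\tilde\psi)=r^{2-n}(\psi_x+\tilde\psi_x)\,|\nabla(\psi-\tilde\psi)|^2\geq0\quad\text{in }D,
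\end{equation}
because $w_x\geq0$ and $h_x\geq0$.

On a graph over $r$ where $\phi=0$, the flux of $J[\phi]$ toward increasing $x$ is $\int r^{2-n}|\nabla\phi|^2dr$. Apply the divergence theorem to $J[\psi]$ in the region $\{X(r)<x<Y(r),\ r<r_0\}$. We find that the fluxes of $J[\psi]$ and $J[\tilde\psi]$ through $\Sigma$ are
\[
A=\frac1{(n-1)^2}\int_0^{r_0}e(r)\,r^n\,dr,\qquad
\tilde A=\frac{t^2}{(n-1)^2}\int_0^{r_0}|\nabla h(Y(r),r)|^2\,r^n\,dr .
\]

Let $D'\subset D$ be the region enclosed by $\Sigma$, $\gamma$ and the axis. Let $\chi_j$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1/j]$ and to $1$ on $[0,\infty)$. By~\eqref{mono}, the field
\[
\chi_j(\psi-\tilde\psi)\,\big(J[\psi]-J[\tilde\psi]\big)
\]
has nonnegative divergence in $D'$. On $\Sigma$ we have $\psi\geq0=\tilde\psi$, so its outward flux through $\Sigma$ is $\tilde A-A$. On $\gamma$ we have $\psi<\tilde\psi$ except at the endpoints, so its flux through $\gamma$ tends to zero as $j\to\infty$. Therefore $A\leq\tilde A$. Using (ii) and letting $t\downarrow t_0$, we obtain
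\[
\int_0^{r_0}e(r)\,r^n\,dr\leq\frac{r_0^{n+1}}{n+1}\,e(r_0).
\]
By~\eqref{Eprime} this is~\eqref{key} at $r_0$. The endpoints follow by continuity.

In particular $E/r^2$ is nondecreasing, so it is at least its limit $e(0)/(n^2-1)$ at $r=0$. If $k\geq-3$, then $\Om$ contains the ball of radius $\frac13$ tangent at the pole, together with its translates in the direction $e_1$. By~\eqref{w}, Harnack's inequality and Hopf's lemma, $e(0)$ is bounded below in terms of $n$.
\end{proof}

\section{Results on compactness}\label{S.comp}

Proposition~\ref{P.key} suggests working in the closed convex set
\[
\cK:=\{G\in C^1([0,1]):\ G\geq0,\ \ G(1)=1,\ \ rG'\geq2G\}.
\]
Every $G\in\cK$ is nondecreasing and satisfies $G\leq r^2$. The next lemma shows that the poles always meet before the interface can fold.

\begin{lemma}\label{L.Lambda}
For each $(G,a)\in\cK\times[0,1]$ there is a unique $\La\geq0$ such that
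\[
k:=1-\La(1-G)
\]
is admissible and $X(0)=a$. It depends continuously on $(G,a)$ and vanishes only for $a=1$. Moreover
\begin{equation}\label{bounds}
\La\leq4,\qquad k\geq-3,\qquad \mu\geq-\sqrt3/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\La_1$ be the first value of $\La$ at which $\min\mu=-1$. Since $\mu(\frac12)\leq\frac12(1-\frac34\La)$, we have $\La_1\leq4$. On $[0,\La_1)$ the number $X(0)$ is a continuous, strictly decreasing function of $\La$, equal to $1$ at $\La=0$.

Suppose that $\La<\La_1$ and $\mu(r_0)=-m<0$, so that $\La>1$. We have $k\leq\bar k:=1-\La(1-r^2)$. Hence the set $\{k>0\}$ contributes to $X(0)$ at most
\[
\int_{\{\bar k>0\}}\frac{\bar k}{\sqrt{1-\bar k^2}}\,r\,dr=\frac1{2\La}.
\]
On $[0,r_0]$ we have $k\leq-m/r_0$, and $m/r_0\leq\La$. So this interval contributes at most $-(1-\sqrt{1-m^2})/\La$. Altogether
\[
X(0)\leq\frac1\La\Big(\sqrt{1-m^2}-\frac12\Big),
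\]
which is negative when $m>\sqrt3/2$. This proves existence, uniqueness and~\eqref{bounds}. Continuity follows from uniqueness, \eqref{bounds} and dominated convergence.
\end{proof}

With $k$ as in Lemma~\ref{L.Lambda}, define
\[
T(G,a):=E/E(1).
\]
By Proposition~\ref{P.key}, $T$ maps $\cK\times[0,1]$ into $\cK$. By~\eqref{Eprime},
\begin{equation}\label{Ee}
E'(r)=\frac{r\,e(r)}{n-1}-r\int_0^1e(r\tau)\,\tau^n\,d\tau .
\end{equation}
Since $E(1)\geq c_n$, Lemma~\ref{L.basic} shows that $T$ is continuous and maps bounded sets to bounded subsets of $C^{1,1/4}$. A fixed point $G=T(G,a)$ solves Problem~\ref{Prob} with
\begin{equation}\label{cla}
c=(n-1)(1-\La),\qquad \la=(n-1)\La/E(1).
\end{equation}
Conversely, by Proposition~\ref{P.key} every solution of Problem~\ref{Prob} comes from the fixed point $G=E/E(1)$ with $a=X(0)$.

It remains to rule out a sharp edge, and in particular collapse to a flat disk.

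\begin{proposition}\label{P.apriori}
There is $M_0=M_0(n)$ such that every fixed point $G=T(G,a)$ satisfies $\|G\|_{C^1}\leq M_0$.
\end{proposition}

\begin{proof}
All constants depend only on $n$. By \eqref{bounds} and~\eqref{cla}, $|c|+\la\leq C$.

\emph{Step 1. There is $\ep>0$ such that $k(1-\ep)\geq\ep$.} Multiply $H=c+\la q^2$ by $z\cdot\nu$ and integrate over $\Ga$. This gives
\[
(n-1)|\Ga|=nc\,|\Om_1|+\la\int_\Ga q^2\,z\cdot\nu\,dS .
\]
By~\eqref{Eprime}, the last integral is a fixed multiple of $\int_{\pa K}|\nabla w|^2z\cdot\nu\,dS$. By the Rellich--Pohozaev identity in $\R^{n+2}$, this equals $n\int|\nabla w|^2$. It is bounded, because the capacity of $K$ is at most that of the unit ball. As $|\Ga|$ is bounded below and $|\Om_1|$ above, we get $\max\{c,\la\}\geq\ep_1>0$.

If $c\geq\ep_1$, then $k\geq\ep_1/(n-1)$ and we are done. If $\la\geq\ep_1$, Proposition~\ref{P.key} gives $k'\geq\ep_2r$ with $\ep_2>0$. Suppose that $k(1-\ep)<\ep$, where $\ep\leq\min\{\frac14,\frac{\ep_2}{16}\}$. Then $k\leq-\ep_2/16$ on $[0,\frac12]$. Split the integral defining $X(0)$ at $\frac12$ and $1-\ep$ to obtain
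\[
X(0)\leq-\frac{\ep_2}{128}+\ep+\sqrt{2\ep}.
\]
This is negative for small $\ep$, a contradiction.

\emph{Step 2. The curvature is bounded.} Let $M:=\max\{3,\max\mu'\}$. Since $\mu'\geq k\geq-3$, we have $|\mu'|\leq M$. By \eqref{H} and the equation,
\begin{equation}\label{Mq}
M\leq C(1+\max q^2).
\end{equation}
Fix $P=(X(r_0),r_0)$ with $0<r_0\leq1$. Let $B$ be the disk of radius $\ep r_0/2$ about $P$ in the meridian plane. Put
\[
Z:=B\cap\{x\leq X(r)\}\ \text{ if }r_0\leq1-\tfrac\ep2,\qquad Z:=B\cap K\ \text{ otherwise.}
\]
In $B\setminus Z$ the function $w$ solves~\eqref{w}, and it vanishes on $B\cap\pa Z$.

We claim that, for a small fixed $\delta>0$, the set $Z$ contains a sector with vertex $P$, opening $\delta$ and radius $\delta r_0$, as well as a disk of radius $d:=\delta\min\{r_0,1/M\}$ tangent to $\pa Z$ at $P$. In the first case $r\leq1-\ep^2/4$ in $B$. So $|X'|\leq C$ and $|X''|\leq CM$ there, and the claim follows. In the second case $r>1-\ep$ in $B$. Replacing $k$ by $\max\{k,k(1-\ep)\}$ does not change $Z$. By Step~1, it turns the section of $K$, reflected across the axis, into a convex $C^{1,1}$ subset of the unit disk. This set has curvature at most $M$ and contains the points $(\pm\ep/2,0)$ and $(0,\pm1)$. Convexity gives the sector, and Blaschke's rolling theorem gives the disk.

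Let $(\varrho,\vartheta)$ be polar coordinates at $P$ in which the complement of the sector is $|\vartheta|<\pi-\delta/2$. Fix
\[
\frac12<\alpha<\alpha'<\frac{\pi}{2\pi-\delta}.
\]
There the function $\varrho^\alpha\cos(\alpha'\vartheta)$ is comparable to $\varrho^\alpha$, and its planar Laplacian is at most $-\varrho^{\alpha-2}/C$. Hence it is a supersolution of~\eqref{w} for $\varrho\leq r_0/C$. Since $w\leq1$, it follows that $w\leq C(\varrho/r_0)^\alpha$ in $B\setminus Z$. The usual radial barrier in the annulus of radii $d$ and $2d$ around the tangent disk now gives $|\nabla w(P)|\leq Cd^{-1}(d/r_0)^\alpha$. Thus
\[
q(r_0)\leq C(r_0/d)^{1-\alpha}\leq CM^{1-\alpha}.
\]
By~\eqref{Mq}, $M\leq CM^{2-2\alpha}$. Since $2-2\alpha<1$, we conclude that $M\leq C$.

Lemma~\ref{L.basic} now bounds $e$, and \eqref{Ee} bounds $G=E/E(1)$ in $C^1$.
\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

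We first obtain the whole branch joining the sphere to the splash.

\begin{theorem}\label{T.branch}
For every $n\geq2$, the solutions $(k,c,\la)$ of Problem~\ref{Prob} form a compact subset of $C^1([0,1])\times\R^2$. It has a connected subset on which $X(0)$ takes every value in $[0,1]$. The only solution with $X(0)=1$ is the round sphere, with $\la=0$. All the others have $\la>0$.
\end{theorem}

\begin{proof}
Compactness follows from Proposition~\ref{P.apriori} and the compactness of $T$. The last two assertions follow from Lemma~\ref{L.Lambda} and~\eqref{cla}.

Let $\mathcal B$ be the open ball of radius $M_0+1$ in $C^1([0,1])$. By Dugundji's theorem there is a retraction $\mathcal R$ of $C^1([0,1])$ onto the closed convex set $\cK\cap\overline{\mathcal B}$. A zero of $G-T(\mathcal RG,a)$ in $\overline{\mathcal B}$ belongs to $\cK$, so it is a fixed point of $T$. Hence there are no zeros on $\pa\mathcal B$. For $a=1$ the interface is the unit sphere whatever $G$ is, so $T(G,1)=r^2$ and the degree is $1$. Theorem~\ref{T.LS} gives the connected set.
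\end{proof}

Suppose that $(\rho_2-\rho_1)g=0$. Take a solution of Problem~\ref{Prob} with $X(0)=0$, and dilate it by $\ell=2\sigma\la/\rho_2$. By Section~\ref{S.setting}, we obtain a solution of~\eqref{euler} of finite energy. Its interface touches itself only at the origin, with nonzero principal curvatures. Apply Lemma~\ref{L.an}, treating the two sheets separately at the origin. It shows that $\Ga$ is analytic, and so is the vorticity density, which is the jump $v^2-v^1=v^2$ of the velocity.

Conversely, consider any solution of finite energy with a closed interface as in the statement. The harmonic field $v^2-e_1$ is square integrable and has no flux through large spheres, so it is $O(|z|^{-n})$. The tensor $|v^2|^2I-2v^2\otimes v^2$ is divergence free and equals a constant plus $O(|z|^{-n})$. Hence $\int_\Ga q^2\nu\,dS=0$. Also $\int_\Ga\nu\,dS=\int_\Ga H\nu\,dS=0$. Integrating~\eqref{bern} against $\nu$ gives $b\,|\Om_1|=0$, that is, $(\rho_2-\rho_1)g=0$. \qed

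\section{The construction of planar solutions with gravity}\label{S.grav}

We now prove Theorem~\ref{T.grav}. Gravity breaks the symmetry $y\mapsto-y$, so we use a formulation that keeps only $x\mapsto-x$. We write $z=x+iy$ and $\nu=\nu_1+i\nu_2$.

Let $\mathcal E$ be the space of real $f\in C^{1/2}(\T)$ with $f(\pi-\theta)=f(\theta)$ and without Fourier modes $0,\pm1$. Each $f\in\math E$ determines a unique holomorphic map $z(\zeta)=\zeta+a_1\zeta^{-1}+\cdots$ on $|\zeta|>1$ with $\log|z'(e^{i\theta})|=f(\theta)$ and $z'\neq0$. Write $z(e^{i\theta})=x(\theta)+iy(\theta)$. This curve is symmetric under $x\mapsto-x$. Its curvature is $H=e^{-f}(1-|\pa|f)$, where $|\pa|$ is the multiplier $e^{ij\theta}\mapsto|j|e^{ij\theta}$. The complex potential
\[
W=\zeta+\zeta^{-1}+i\beta\log\zeta,\qquad\beta\in\R,
\]
gives $q=e^{-f}|2\sin\theta+\beta|$. So \eqref{bern} reads
\begin{equation}\label{conf}
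|\pa|f=N:=1-(c+by)e^f-\la(2\sin\theta+\beta)^2e^{-f}.
\end{equation}
On the curve, $q^2d\bar z=W_z^2\,dz$. Integrating \eqref{bern} against $\nu_2$ and computing the residue at infinity gives the Kutta--Joukowski relation
\begin{equation}\label{KJ}
b\,\mathcal A+4\pi\la\beta=0,
\end{equation}
where $\mathcal A$ is the signed area enclosed.

Let $\Pi$ remove the modes $0,\pm1$. For $\xi=(f,c,b,\la)\in\cX:=\mathcal E\times\R^3$, set
\[
\Phi(\xi;\beta,a):=\Big(f-|\pa|^{-1}\Pi N,\ \int_\T N,\ \int_\T N\sin\theta,\ x(0)-a\,y(\tfrac\pi2)\Big).
\]
This is a compact perturbation of the identity, and its first three components vanish exactly when \eqref{conf} holds.

Rescale the solutions of Problem~\ref{Prob} with $n=2$ to have logarithmic capacity one. They form a set $\cS\subset\cX\times[0,1]$ of zeros $(\xi,a)$ of $\Phi(\cdot\,;0,\cdot)$, with $b=0$ and $f$ even. This set is compact. Indeed, $e^{-f}$ is the normal derivative of the Green function with pole at infinity, to which the proof of Lemma~\ref{L.basic} applies unchanged.

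\subsection{Absence of symmetry breaking}

The next lemma rests on a first integral of the planar problem; compare \cite{McLeod,Tanveer,WC}.

\begin{lemma}\label{L.odd}
At a point of $\cS$, let $V:=(\la q^2-c)e^f$. If $\varphi\in\mathcal E$ is odd and $|\pa|\varphi=V\varphi$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Let $F(\zeta)=\zeta+(2-a_1)\zeta^{-1}+\cdots$ be the odd primitive of $W_\zeta^2/z'$. On the circle $d\bar F=q^2dz$ and $d\nu=H\,dz=(c+\la q^2)\,dz$. Hence, by symmetry,
\begin{equation}\label{first}
\nu=cz+\la\bar F .
\end{equation}
From the form of the Laurent series,
\[
|\pa|z=iz_\theta+2e^{i\theta},\qquad |\pa|\bar F=-i\bar F_\theta+2e^{-i\theta}.
\]
Since $z_\theta=ie^f\nu$, it follows that
\begin{equation}\label{super}
|\pa|\nu_1-V\nu_1=2(c+\la)\cos\theta .
\end{equation}

We claim that $c+\la>0$. This is clear if $c\geq0$, so let $c=-\la Q^2$ with $Q>0$. Compare the modes $\pm1$ in~\eqref{first}. As $q\,ds=2\sin\theta\,d\theta$ on the quarter $\Ga_+=\Ga\cap\{x,y\geq0\}$, we get
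\[
(c+\la)(1-a_1)=\frac1\pi\int_\T\nu_2\sin\theta\,d\theta=\frac2\pi\int_{\Ga_+}\nu_2\,q\,ds .
\]
On the part of $\Ga_+$ where $\nu_2>0$ we have $q^2>E>Q^2$, by Proposition~\ref{P.key} and the equation. The part $I$ where $\nu_2\leq0$ is an arc with $\nu_1=1$ at both ends. Hence $\int_I\nu_2H\,ds=0$, that is, $\int_I|\nu_2|q^2ds=Q^2\int_I|\nu_2|\,ds$. By the Cauchy--Schwarz inequality, $\int_I|\nu_2|q\,ds\leq Q\int_I|\nu_2|\,ds$. Thus
\[
\int_{\Ga_+}\nu_2\,q\,ds>Q\int_{\Ga_+}\nu_2\,ds=Q\,x(0)\geq0 .
\]
Since $a_1\leq1$ by the area theorem, the claim follows.

Suppose now that $\varphi\neq0$. Extend $\varphi$ and $\nu_1$ harmonically to the unit disk. Then $\nu_1\geq0$ in the right half-disk. The function $\varphi$ is a sum of terms $\sin j\theta$ with $j\geq3$, so near the origin it has at least six nodal sectors. By the maximum principle, they belong to distinct nodal domains. Let $\mathcal O$ be the domain containing the sector just above the positive real axis. It differs from its mirror image in the imaginary axis, so it lies in the right half-disk.

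We may assume that $\varphi>0$ in $\mathcal O$. Test the equation for $\varphi$ against $\nu_1\min\{1,j\varphi\}1_{\mathcal O}$ and let $j\to\infty$. With $\varphi_+:=\varphi1_{\mathcal O}$, we obtain
\[
\int_\T\varphi_+\,|\pa|\nu_1=\int_{|\zeta|<1}\nabla\varphi_+\cdot\nabla\nu_1\leq\int_\T V\varphi_+\nu_1 .
\]
By~\eqref{super}, $(c+\la)\int_\T\varphi_+\cos\theta\leq0$. So $\varphi_+$ vanishes on the circle, which contradicts the maximum principle.
\end{proof}

\begin{lemma}\label{L.iso}
There is a neighborhood of $\cS$ in $\cX$, understood through its projection, in which every solution of~\eqref{conf} with $\beta=0$ has $b=0$ and $f$ even. The set $\cS$ is isolated among the zeros of $\Phi(\cdot\,;0,\cdot)$ in $\cX\times[0,1]$.
\end{lemma}

\begin{proof}
Near $\cS$ we have $\mathcal A>0$, so $b=0$ by~\eqref{KJ}. Suppose that solutions with $f_j$ not even converge to a point of $\cS$. Normalize the differences $f_j(\theta)-f_j(-\theta)$ in $L^\infty$. They solve $|\pa|\varphi_j=V_j\varphi_j$ with $V_j\to V$ uniformly, so they are bounded in $H^1$. A subsequence converges to a nonzero function $\varphi$, contradicting Lemma~\ref{L.odd}.

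Next consider a zero with $f$ even that is close to a point of $\cS$. By~\eqref{conf} its curve is $C^2$-close to the reference curve. As $H>0$ at the equator, after rescaling it is a double graph $|x|=X(r)$ with $|\mu|<1$ on $[0,1)$. It satisfies $X(0)=a\in[0,1]$ and $k=c+\la E$. The function $q/r$ is uniformly close to that of the reference solution, so $q^2>E$ on $(0,1]$. Hence $k'$ has the sign of $\la$. If $\la<0$, then $k>1$ on $[0,1)$ and $X(0)>1$, which is excluded. So $k$ is admissible. By the argument principle, $z$ is then univalent in each half of $|\zeta|>1$ cut by the imaginary axis, so the flow is the one of Section~\ref{S.setting}. Thus the zero belongs to $\cS$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.grav}}

For $a=1$, the only point of $\cS$ is the circle $\xi=(0,1,0,0)$. The linearization of \eqref{conf} there, with $\beta=0$, is
\[
(|\pa|+1)\dot f=-\dot c-\dot b\sin\theta-2\dot\la(1-\cos2\theta).
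\]
It gives $\dot b=0$, $\dot c=-2\dot\la$ and $\dot f=\frac23\dot\la\cos2\theta$. Then $\dot x(0)-\dot y(\frac\pi2)=-\frac43\dot\la$, so $D_\xi\Phi$ is injective and the circle has index $\pm1$. By Lemma~\ref{L.iso} and Theorem~\ref{T.LS}, $\Phi(\cdot\,;0,0)$ has degree $\pm1$ in every sufficiently small neighborhood $\cU$ of the compact set $\cS_0:=\{\xi:(\xi,0)\in\cS\}$.

On $\cS_0$ we have $\la>0$, $\mathcal A>0$ and $x''(0)>0$. Choose $\theta_0$, $\beta_0$ and $\cU$ small. By $C^2$ closeness, every solution of~\eqref{conf} in $\overline\cU$ with $|\beta|\leq\beta_0$ then satisfies $\la>0$, $\mathcal A>0$ and
\begin{equation}\label{geom}
x''>0\ \text{ for }|\theta|\leq\theta_0,\qquad x>0\ \text{ for }\theta_0\leq|\theta|<\tfrac\pi2,\qquad y'>0\ \text{ for }|\theta|<\tfrac\pi2 .
\end{equation}
Let $\Psi(\xi;\beta)$ be $\Phi$ with its last component replaced by $\min_{|\theta|\leq\theta_0}x(\theta)$. For $\beta=0$, the solutions of~\eqref{conf} in $\overline\cU$ are even by Lemma~\ref{L.iso}, so for them this minimum equals $x(0)$. Hence the linear homotopy from $\Phi(\cdot\,;0,0)$ to $\Psi(\cdot\,;0)$ has no zeros on $\pa\cU$, and $\Psi(\cdot\,;0)$ has degree $\pm1$.

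After decreasing $\beta_0$, Theorem~\ref{T.LS} gives a connected set of zeros of $\Psi$ on which $\beta$ takes every value in $[-\beta_0,\beta_0]$. By~\eqref{geom}, the right half of each curve is a graph over $y$. Apart from its endpoints, it meets the line $x=0$ at exactly one point, and it does so tangentially. By the argument principle, $z$ maps the right half of $|\zeta|>1$ conformally onto the part of $\{x>0\}$ outside the curve. So we have a solution of~\eqref{bern} with exactly one contact point. It is analytic by Lemma~\ref{L.an}.

By~\eqref{KJ}, the continuous function $b/\la^2=-4\pi\beta/(\la\mathcal A)$ takes both signs on the connected set. Its range therefore contains an interval $[-4\ep_0,4\ep_0]$. The theorem follows from~\eqref{ratio}. \qed

\appendix
\section{Appendix}

\subsection{Continuation of the degree}

We use the continuation theorem of Leray and Schauder~\cite{LS} in the following form.

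\begin{theorem}\label{T.LS}
Let $\mathcal Y$ be a Banach space, $I$ a compact interval and $\mathcal V\subset\mathcal Y\times I$ a bounded, relatively open set. Let $\Phi(\xi,a)=\xi-\mathcal C(\xi,a)$, where $\mathcal C$ is continuous and compact on $\overline{\mathcal V}$, and suppose that $\Phi\neq0$ on the relative boundary of $\mathcal V$. Then the degree of $\Phi(\cdot,a)$ on the slice $\mathcal V_a$ does not depend on $a$. If it is nonzero, some connected set of zeros of $\Phi$ projects onto $I$.
\end{theorem}

\subsection{Analyticity}

Results of the following type are known; see~\cite{CM}. We include the short argument.

\begin{lemma}\label{L.an}
Let $\Ga$ be a piece of $C^2$ hypersurface. Let $\phi$ be harmonic on one side of $\Ga$ and $C^1$ up to it, with
\[
\pa_\nu\phi=0,\qquad H=c+bz_n+\la|\nabla\phi|^2\qquad\text{on }\Ga .
\]
Then $\Ga$ is analytic and $\phi$ is analytic up to $\Ga$.
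\end{lemma}

\begin{proof}
Applying Schauder theory alternately to the Neumann problem and to the mean curvature equation shows that $\Ga$ and $\phi$ are smooth. After a rotation, $\Ga$ is locally the graph of a function $\eta(z')$, with the fluid above it. In a half-ball in $\{t>0\}$, choose a harmonic function $Z(z',t)$ with $Z(z',0)=\eta$ and $Z_t>0$. Put $U(z',t):=\phi(z',Z(z',t))$. Then
\[
\Delta Z=0,\qquad a^{ij}(\nabla Z)\Big(U_{ij}-\frac{U_t}{Z_t}Z_{ij}\Big)=0,
\]
with analytic, positive definite coefficients $a^{ij}$.

The curvature condition is an analytic boundary condition of second order. Its principal part is an elliptic tangential operator acting on $Z$ alone. The Neumann condition is analytic of first order, and conormal in $U$. Hence the principal part of the linearized problem is triangular. A bounded exponential solution has $\dot Z=0$ by the first boundary condition, and then $\dot U=0$ by the second. So the complementing condition holds. Smooth solutions of analytic elliptic systems with analytic complementing boundary conditions are analytic up to a flat boundary~\cite[Section~6.8]{Morrey}, which proves the lemma.
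\end{proof}

\end{document}
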